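# Seven qubits per vertex suffice for universal invariant quantum learning

Claude

*Autonomous unpublished manuscript*

**Abstract.** Equivariant embeddings and twirled gatesets give quantum learning models whose predictions respect a symmetry of the data. We determine, up to a constant factor, how many qubits such a model needs to represent all invariant functions of a graph. For weighted directed graphs on $n$ vertices, a re-uploading model on $7n+1$ qubits approximates every continuous invariant function with values in $[-1,1]$ uniformly. It uses a fixed Ising embedding, twirled one- and two-qubit Pauli generators and a single-qubit measurement. The result holds for the symmetric group and for each of its 2-closed subgroups. Conversely, for large $n$, no permutation-invariant model with a linear embedding on fewer than $n/40$ qubits is universal, whatever its depth and symmetry representation. The main tool is a depth-first search whose stack can be stored with a constant number of bits per vertex.

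---

Symmetry is one of the few available guides to the design of variational quantum learning models. Meyer *et al.* [1] turned it into a general construction. The data are embedded equivariantly, the generators of a standard gateset are averaged over the symmetry group, and an invariant observable is measured. Every prediction of the resulting model is invariant.

This leaves open which invariant functions the model can express. Ref. [1] observes that symmetrization can destroy the universality of a gateset. It also asks about embeddings that lie between one qubit per feature and logarithmically many qubits in total. Graphs are a demanding test for both issues, because a universal model must tell all non-isomorphic graphs apart. The direct way to do so is to give every vertex its own identifier, which takes at least $\log_2 n$ qubits per vertex.

In this work, we show that the construction of Ref. [1] is universal with seven qubits per vertex and one readout qubit, for any graph size and any accuracy. We also show that a linear number of qubits is necessary. For $d=n^2$ matrix features, universality therefore sets in at $\Theta(\sqrt d)$ qubits.

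Sec. I defines the model and states both theorems. In Sec. II we store an ordered sequence of vertices in a few unordered sets, and in Sec. III we use this to verify isomorphisms. Sec. IV turns the verification into a re-uploading circuit. Sec. V proves the lower bound.

Equivariant quantum models have been studied from several directions. Their general theory is developed in Refs. [2,3], and restrictions on few-body symmetric gates in Refs. [4,5]. Approximation theorems without symmetry constraints appear in Refs. [6,7]. The closest result to ours is due to Mernyei, Meichanetzidis and Ceylan [8]. They prove that equivariant quantum graph circuits, followed by a classical aggregator, are universal on graphs of bounded size. Their proof simulates message passing with random vertex identifiers, so the number of qubits per vertex grows with $n$. Raj *et al.* [9] reach a prescribed level of the Weisfeiler–Leman hierarchy, and no fixed level separates all graphs [10].

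Models with one qubit per vertex are studied in Refs. [11,12]. Szegedy [13] conjectured that the energies of the quantum approximate optimization algorithm (QAOA) separate all non-isomorphic graphs. Beasley and Montanaro [14] restate this as a conjecture and show that the labelled graph can be recovered from vertex-resolved samples, which are not invariant measurements. To our knowledge, no constant number of qubits per vertex was known to separate all graphs by an invariant measurement. For circuits whose symmetries permute wires [15], Castro-Silva, Dancy and Strelchuk [16] prove lower bounds on the entanglement needed to distinguish certain graphs. Our lower bound is in a similar spirit and allows arbitrary unitary representations.

Several ingredients have classical origins. The passage from separation to approximation is standard for graph networks [17], and 2-closed groups enter the theory of invariant networks in Ref. [18]. Multiplying by means of commutators goes back to Ben-Or and Cleve [19], and one of our counting steps is Bondy's [20]. Goldberg [21] used partition refinement to test isomorphism in time $2^{O(n)}$, without a symmetry constraint on the computation. Our lower bound uses the parity construction of Cai, Fürer and Immerman [10], in the independent-set form of Ref. [22], and an expansion argument familiar from proof complexity [23].

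## I. Preliminaries

### Matrix data and permutation symmetries

Data points are matrices $\boldsymbol x\in\mathcal X=[0,1]^{n\times n}$. They describe directed graphs on $[n]=\{1,\dots,n\}$ with weighted edges and vertices. A group $\mathcal S\le S_n$ acts by $V_s[\boldsymbol x]_{s(i)s(j)}=x_{ij}$.

Let $R_1,R_2,\dots$ be the orbits of $\mathcal S$ on $[n]^2$. The group is *2-closed* if it contains every permutation that preserves each $R_l$. Equivalently, it is the automorphism group of an edge-coloured directed graph. Examples are $S_n$, the cyclic translations, and the groups $D_4$ and $\mathbb Z_4$ of the $3\times3$ board used in the two learning tasks of Ref. [1].

### Invariant re-uploading models

Let $U_s$ be a unitary representation of $\mathcal S$. Following Ref. [1], an *invariant re-uploading model* predicts $y(\boldsymbol x)=\langle\psi(\boldsymbol x)|O|\psi(\boldsymbol x)\rangle$, where

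$$|\psi(\boldsymbol x)\rangle=W_L\,U(\boldsymbol x)\cdots W_1\,U(\boldsymbol x)\,W_0|\psi_0\rangle. \tag{1}$$

The embedding satisfies $U(V_s[\boldsymbol x])=U_sU(\boldsymbol x)U_s^\dagger$. The blocks $W_j$ and the observable $O$ commute with every $U_s$, and $|\psi_0\rangle$ is invariant. These conditions imply $y(V_s[\boldsymbol x])=y(\boldsymbol x)$.

Given a set $\mathcal G$ of generators, one obtains such blocks as finite products of gates $e^{-i\theta\,\mathcal T_U[G]}$ with $G\in\mathcal G$, where

$$\mathcal T_U[G]=\frac1{|\mathcal S|}\sum_{s\in\mathcal S}U_sGU_s^\dagger .$$

### The seven-qubit model

Vertex $i$ carries the qubits $(i,1),\dots,(i,7)$. The representation permutes these groups of seven and fixes a readout qubit $0$. We start in the all-zero state, measure $O=Z_0$, and embed the data by

$$U(\boldsymbol x)=\prod_{i,j\in[n]}\exp\Big(-\frac i2\,x_{ij}\,Z_{i,1}Z_{j,2}\Big). \tag{2}$$

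The gateset $\mathcal G$ consists of $X$, $Y$, $Z$ on each qubit and $ZZ$ on each pair of qubits.

**Theorem 1 (Universality).** *Let $\mathcal S\le S_n$ be 2-closed, let $f\colon\mathcal X\to[-1,1]$ be continuous and $\mathcal S$-invariant, and let $\varepsilon>0$. There are a depth $L$ and blocks built from $\mathcal T_U[\mathcal G]$ such that the model above, on $7n+1$ qubits, satisfies $|y(\boldsymbol x)-f(\boldsymbol x)|\le\varepsilon$ for all $\boldsymbol x\in\mathcal X$.*

We call an embedding *linear* if $U(\boldsymbol x)=e^{-i\mathcal E(\boldsymbol x)}$, where $\mathcal E$ is a linear map from real matrices to Hermitian operators with $\mathcal E(V_s[\boldsymbol x])=U_s\mathcal E(\boldsymbol x)U_s^\dagger$. This is the general form considered in Ref. [1], and it includes Eq. (2). A lower bound needs some restriction of this kind, since otherwise $f(\boldsymbol x)$ could be computed classically and written into one qubit.

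**Theorem 2 (Lower bound).** *Let $\mathcal S=S_n$ with $n$ sufficiently large. There are two simple graphs on $n$ vertices, with different independence numbers, that receive the same prediction from every invariant re-uploading model with a linear embedding on fewer than $n/40$ qubits. The representation, the depth and the equivariant blocks are arbitrary.*

## II. Storing an order in unordered sets

### Introductory example

Suppose that $p_1,\dots,p_{k+1}$ is an induced path in a graph. The set $\{p_1,\dots,p_k\}$ and the endpoint $p_{k+1}$ determine $p_k$, because $p_k$ is the only neighbour of $p_{k+1}$ in that set. Repeating this step recovers the whole order, although we have stored only one set and one vertex.

We now construct such back pointers for more general sequences. We first restrict the predecessor to a short list of candidates and then distinguish it from the others by a local field.

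### Few candidates

Let $M$ be any real $n\times n$ matrix and let $P\subseteq[n]$. The *pattern* of a vertex $a$ is $(M_{pa})_{p\in P}$. Vertices with equal patterns form a *$P$-class*, and $\nu(P)$ denotes the number of $P$-classes. We say that $p\in P$ *links* $a$ and $b$ if their patterns differ at $p$ and nowhere else. Put

$$\mu(p)=\nu(P)-\nu(P\setminus\{p\}).$$

For an integer $m\ge1$ and a set $S\subseteq[n]$, define

$$D_m(a,S)=\{p\in P:\ \mu(p)=m\text{ and }p\text{ links }a\text{ to some }b\in S\},$$

$$S_0=[n],\qquad S_{r+1}=\{a\in S_r:\ |D_m(a,S_r)|\ge 2m\}. \tag{3}$$

**Proposition 3 (Peeling).** *For all $P$ and $m$, we have $S_n=\emptyset$.*

*Proof.* It suffices to show that every nonempty $S$ contains a vertex $a$ with $|D_m(a,S)|<2m$. Let $Q\subseteq S$ contain one representative of each $P$-class that meets $S$, and let $D=\bigcup_{a\in Q}D_m(a,S)$.

Every $p\in D$ links two members of $Q$. If we reveal the coordinates in $D$ one at a time, each of them therefore separates a pair in $Q$ that was not separated before. Hence $|D|\le|Q|-1$.

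Fix $p\in D$. Suppose that the $(P\setminus\{p\})$-classes which $p$ splits have $k_1,k_2,\ldots\ge2$ parts. Then $\sum_i(k_i-1)=m$, so $\sum_ik_i\le2m$. If $p\in D_m(a,S)$, the class of $a$ is one of these parts. Thus

$$\sum_{a\in Q}|D_m(a,S)|\le 2m|D|<2m|Q|,$$

and some summand is smaller than $2m$. ∎

### Local fields

Weights $z\colon[n]\to\{0,1,2,3,4\}$ produce the *field* $h_z(p)=\sum_aM_{pa}z(a)$. A *key* is a triple $\kappa=(m,r,\eta)$, and we define

$$\operatorname{Prev}_\kappa(P,w,z)=\{p\in D_m(w,S_r):\ h_z(p)=\eta\}. \tag{4}$$

This set depends on $z$ only through the field on $P$.

Given distinct vertices $p_1,\dots,p_k$, list all vertices as $a_1,\dots,a_n$ in lexicographic order of the patterns $(M_{p_1a},\dots,M_{p_ka})$, breaking ties arbitrarily. For $t\in\{0,1,2\}^{n-1}$, with $t_0=t_n=0$, set

$$z(a_i)=2+t_i-t_{i-1}. \tag{5}$$

For $j\le k$, summation by parts gives

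$$h_z(p_j)=2\sum_aM_{p_ja}+\sum_{i=1}^{n-1}t_i\big(M_{p_ja_i}-M_{p_ja_{i+1}}\big). \tag{6}$$

The numbers $M_{p_ja_1},\dots,M_{p_ja_n}$ can be read off the sorted list of patterns of length $j$. The right-hand side of Eq. (6) is therefore independent of the tie-breaking and of $p_{j+1},\dots,p_k$. We denote it by $\eta(p_1,\dots,p_j;t)$.

**Proposition 4 (Back pointers).** *Let $P=\{p_1,\dots,p_k\}$ and suppose that $p_k$ links $a$ and $b$. For every $t$ there are a vertex $w\in\{a,b\}$, a key $\kappa$ and a vector $t'$ such that*

1. *$\eta(p_1,\dots,p_j;t')=\eta(p_1,\dots,p_j;t)$ for all $j<k$;*
2. *the weights $z'$ obtained from $t'$ by Eq. (5) satisfy $\operatorname{Prev}_\kappa(P,w,z')=\{p_k\}$.*

*Proof.* Put $m=\mu(p_k)\ge1$. By Proposition 3 there is a largest $r$ with $a,b\in S_r$. Choose $w\in\{a,b\}$ outside $S_{r+1}$. Then $D_m(w,S_r)$ contains $p_k$ and at most $2m-2$ other vertices.

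There are exactly $m$ indices $i$ at which the patterns of $a_i$ and $a_{i+1}$ differ only in the last coordinate. We change $t$ only at these indices. By Eq. (6), this leaves the fields at $p_1,\dots,p_{k-1}$ unchanged.

Each of these $m$ variables has a nonzero coefficient in the field at $p_k$. Starting from the minimizing choice, we can strictly increase that field $2m$ times by changing one variable by one unit. It thus takes at least $2m+1$ values. Choose a value $\eta$ that differs from the fields of the other candidates, and set $\kappa=(m,r,\eta)$. ∎

## III. Verifying isomorphisms with bounded memory

### Set programs

A *state* is a tuple of subsets of $[n]$. A vertex is stored as a singleton, and weights $z$ are stored as their five level sets. The *width* of a state is the number of nonempty cells in its Venn diagram. Storing one more vertex increases the width by at most one.

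An *expression* is a real function of a state and an input matrix $M$. The basic expressions are the indicators $[a\in S]$ and the entries $M_{ab}$, where $S$ is a stored set and $a,b$ are stored vertices. We may apply any function to finitely many expressions. We may also sum an expression over all values of one additional stored vertex. The *depth* is the largest number of nested sums.

A *program* is a fixed finite sequence of steps that begins and ends with the empty tuple. Between steps, the state lies in a prescribed finite $S_n$-invariant set of states. There are two kinds of step.

- A *move* changes the state nondeterministically, according to an $S_n$-invariant relation that does not depend on $M$.
- An *assertion* keeps the state if an expression has a prescribed value, and aborts otherwise.

The program *accepts* $M$ if some run reaches the end. Its width and depth are the maxima over its prescribed states and its expressions. To replace a set by one defined through an expression, a program guesses the new set, asserts that the number of misplaced vertices is zero, and discards the old set.

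**Proposition 5 (Verification).** *For every real $n\times n$ matrix $A$ there is a program of width at most $78$ and depth at most $5$ that accepts $A$ and has the following property. If it accepts $M$, there is a permutation $\varphi$ such that, for all $a,b\in[n]$,*

$$M_{\varphi(a)\varphi(b)}=A_{ab}\quad\text{or}\quad M_{\varphi(b)\varphi(a)}=A_{ba}.$$

The rest of this section proves the proposition.

### A depth-first search

We first run a search on $A$ itself. It maintains a set of unvisited vertices, a stack $(p_1,\dots,p_k)$ and a vector $t$. Initially all vertices are unvisited, the stack is empty and $t=0$. Patterns and links refer to the current stack. We repeat the following rules until the stack is empty and every vertex has been visited.

- If the stack is empty, push any unvisited vertex.
- If $p_k$ links two unvisited vertices, apply Proposition 4 to them. Push the vertex $w$ it provides, replace $t$ by $t'$, and record its key as $\kappa_k$.
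- Otherwise, pop $p_k$.

A vertex counts as visited once it is pushed, so the search ends after $n$ pushes and $n$ pops.

### Replaying the search

The program tries to repeat this search on the input $M$. All keys, patterns and counts that come from $A$ are constants in the program. Fields and the sets in Eqs. (3) and (4) are evaluated on $M$.

The program stores a set $N$ of unvisited vertices, a disjoint set $T$ of stack vertices, weights $z$, and the top vertex $v$ when the stack is nonempty. Initially $N=[n]$, $T=\emptyset$ and $z\equiv2$. Below, $k$ is the stack height before the operation.

**Filter($\alpha$)**, for $\alpha\in\mathbb R^k$. Set $C=N$. If $k\ge1$, set $P=T$ and $q=v$, and do the following for $j=k,\dots,1$.

1. Replace $C$ by $\{a\in C: M_{qa}=\alpha_j\}$.
2. Remove $q$ from $P$.
3. If $j>1$, guess $q'$, assert $\operatorname{Prev}_{\kappa_{j-1}}(P,q,z)=\{q'\}$, and replace $q$ by $q'$.

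Return $C$ and discard $P$ and $q$.

**When the search pushes $w$:**

1. Run Filter on the pattern of $w$ in $A$. Guess $u\in C$, discard $C$, and assert $M_{uu}=A_{ww}$.
2. If $k\ge1$, guess weights $z'$ and assert that $h_{z'}=h_z$ on $T\setminus\{v\}$. Then replace $z$ by $z'$ and assert $\operatorname{Prev}_{\kappa_k}(T,u,z)=\{v\}$.
3. Move $u$ from $N$ to $T$ and set $v=u$.

**When the search pops:**

1. For each pattern $\alpha$ of an unvisited vertex of $A$, run Filter($\alpha$). Assert that $|C|$ equals the number of unvisited vertices of $A$ with this pattern, and discard $C$.
2. Remove $v$ from $T$. If $k>1$, guess $v'$, assert $\operatorname{Prev}_{\kappa_{k-1}}(T,v,z)=\{v'\}$, and replace $v$ by $v'$. If $k=1$, discard $v$.

At the end, the program discards everything.

### Correctness

*Proof of Proposition 5.* In any run, write $\varphi(w)$ for the vertex $u$ guessed when $w$ is pushed, and let $P_j=\{p_1,\dots,p_j\}$. After each completed operation, $T=\varphi(P_k)$, $v=\varphi(p_k)$, and $N$ consists of the vertices not yet chosen as values of $\varphi$. Moreover,

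$$\operatorname{Prev}_{\kappa_j}\big(\varphi(P_j),\varphi(p_{j+1}),z\big)=\{\varphi(p_j)\}\qquad(1\le j<k). \tag{7}$$

Indeed, a push preserves the field on $\varphi(P_{k-1})$, so it preserves the existing instances of Eq. (7). It asserts the new instance. A pop leaves $z$ unchanged and finds the correct new top by Eq. (7). It follows that Filter($\alpha$) returns exactly

$$\{a\in N:\ M_{\varphi(p_j)a}=\alpha_j\text{ for all }j\le k\}.$$

*The matrix $A$ is accepted.* On input $A$, always guess $u=w$ and take $z'$ from Proposition 4. This maintains $h_z(p_j)=\eta(p_1,\dots,p_j;t)$ at every stack position $j$ below the top. The two assertions in step 2 of a push then hold by the two parts of Proposition 4. The remaining assertions can be met by Eq. (7) and the description of Filter, because $\varphi$ is the identity.

*Every accepted matrix has the stated property.* In an accepting run, $\varphi$ is a permutation. Fix a vertex $w$. We claim that at every time before $w$ is pushed,

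$$M_{\varphi(p_j)\varphi(w)}=A_{p_jw}\quad\text{for all }p_j\text{ on the stack}. \tag{8}$$

We argue backwards in time. Immediately before $w$ is pushed, Eq. (8) holds by step 1 of that push. Going back over a push only shortens the stack.

Consider going back over the pop of $p_k$. We know Eq. (8) for $j<k$. The counts asserted in this pop add up to $|N|$, so the pattern of $\varphi(w)$ in $M$ equals the pattern in $A$ of some unvisited vertex $w'$. In $A$, the patterns of $w$ and $w'$ therefore agree in the first $k-1$ coordinates. The search pops only when $p_k$ links no two unvisited vertices, so they agree in the last coordinate as well. This proves Eq. (8).

Every vertex $p$ visited before $w$ is on the stack at some time before $w$ is pushed. Hence $M_{\varphi(p)\varphi(w)}=A_{pw}$. The diagonal entries are asserted directly.

*Width.* We evaluate Prev by iterating Eq. (3), keeping at most two nested sets $S_{r+1}\subseteq S_r$. They divide $[n]$ into three parts. Within Filter, the sets $C\subseteq N$ and $P\subseteq T$ give five parts, the weights give five, and $v,q,q'$ add at most three cells. The width is then at most $3\cdot5\cdot5+3=78$. Updating $C$ needs at most $6\cdot5+2$ cells, and comparing $z$ with $z'$ needs at most $3\cdot25+2$. All other steps need fewer than $78$.

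*Depth.* Equality of patterns and linking both have depth one. The formula

$$\nu(P)=\sum_a\Big(\sum_b[a\text{ and }b\text{ have equal patterns}]\Big)^{-1}$$

has depth three, and so does the condition $p\in D_m(a,S)$. Thus $|D_m(a,S)|$ has depth four, and the assertion that defines $S_{r+1}$ has depth five. No other assertion is deeper. ∎

## IV. Universal re-uploading models

### The algebra of the model

Let $\mathcal H$ be the Hilbert space of the $7n$ vertex qubits, and let $|\mathbf 0\rangle$ be its all-zero state. Let $\mathcal C$ be the algebra of operators on $\mathcal H$ that commute with *all* permutations of the vertices. Write $\boldsymbol r_l$ for the $0/1$ matrix of the orbit $R_l$.

We define $\mathcal A$ as the algebra of operator-valued functions of $\boldsymbol x\in\mathcal X$ generated by

$$\mathcal C,\qquad U(\boldsymbol x)\,\mathcal C\,U(\boldsymbol x)^\dagger,\qquad U(\boldsymbol r_l)\,\mathcal C\,U(\boldsymbol r_l)^\dagger .$$

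It is closed under adjoints. Its elements are continuous and satisfy $B(V_s[\boldsymbol x])=U_sB(\boldsymbol x)U_s^\dagger$ for $s\in\mathcal S$.

The spin flip $F=\exp(-\frac{i\pi}{2}\sum_iX_{i,1})\in\mathcal C$ obeys

$$F\,U(\boldsymbol x)\,F^\dagger=U(\boldsymbol x)^\dagger. \tag{9}$$

Hence $\mathcal A$ contains $U(\boldsymbol x)FU(\boldsymbol x)^\dagger F^\dagger=U(\boldsymbol x)^2$, and likewise $U(\boldsymbol r_l)^2$.

**Proposition 6 (Separation).** *Let $\mathcal S$ be 2-closed, and let $\boldsymbol x,\boldsymbol x'\in\mathcal X$ lie in different orbits. Some $B\in\mathcal A$ satisfies $\langle\mathbf 0|B(\boldsymbol x)|\mathbf 0\rangle>0$ and $\langle\mathbf 0|B(\boldsymbol x')|\mathbf 0\rangle=0$.*

*Proof.* Let $\boldsymbol\xi$ range over $\{\boldsymbol x,\boldsymbol x'\}$. Only finitely many triples $(\xi_{ab},\xi_{ba},l)$ with $(a,b)\in R_l$ occur. Encode them injectively as real numbers, and let $M(\boldsymbol\xi)_{ab}$ be the code of the triple at $(a,b)$. This code determines the code at $(b,a)$, because the transpose of an orbit is an orbit.

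Take the program of Proposition 5 for $A=M(\boldsymbol x)$. If it accepted $M(\boldsymbol x')$, we would have $M(\boldsymbol x')_{\varphi(a)\varphi(b)}=M(\boldsymbol x)_{ab}$ for all $a,b$. Then $\varphi$ would preserve each $R_l$, so it would lie in $\mathcal S$, and $\boldsymbol x'=V_\varphi[\boldsymbol x]$. The program therefore accepts $M(\boldsymbol x)$ and rejects $M(\boldsymbol x')$. It remains to express its number of accepting runs through $\mathcal A$.

Consider an $S_n$-orbit of states of width at most $120$. Throughout the orbit, the nonempty cells are labelled by the same combinations of set memberships. Assigning distinct colours from $\{0,1\}^7$ to these labels turns each state into a computational basis vector. This defines an isometry $\iota$ from the span of the orbit into $\mathcal H$ that intertwines the permutations.

Call a matrix $K(\boldsymbol\xi)$ between two invariant sets of such states *realizable* if, for each block $K_0$ between two orbits, $\iota'K_0\iota^\dagger$ agrees at $\boldsymbol x$ and $\boldsymbol x'$ with an element of $\mathcal A$. The choice of colours does not matter, because $\iota_1\iota_2^\dagger\in\mathcal C$ for any two choices on one orbit. Constant $S_n$-invariant matrices are realizable, and so are linear combinations and products of realizable matrices.

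Call a function of $\boldsymbol\xi$ and the state realizable if its diagonal matrix is. We check the rules that build expressions.

*Indicators.* The function $[a\in S]$ is constant on orbits, so it is realizable.

*Functions of expressions.* Realizable functions take finitely many values and form a unital algebra. By polynomial interpolation, any function of finitely many of them is realizable.

*Entries.* Let $a,b$ be stored vertices, and work on one orbit. Give the other cells colours whose last five bits are neither $00000$ nor $00001$. There are $120$ such colours. Let $\sigma,\tau\in\{0,1\}$. If $a\neq b$, colour $a$ with $(\sigma,0,00000)$ and $b$ with $(0,\tau,00001)$. If $a=b$, use $(\sigma,\tau,00000)$.

For each of these four colourings, the eigenvalue $\lambda_{\sigma\tau}$ of the diagonal operator $U(\boldsymbol\xi)^2$ is a realizable function. The only term in its exponent that depends on both $\sigma$ and $\tau$ is $-i\xi_{ab}(-1)^{\sigma+\tau}$. Therefore

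$$\frac{\lambda_{00}\lambda_{11}}{\lambda_{01}\lambda_{10}}=e^{-4i\xi_{ab}}.$$

Since $4<2\pi$, this determines $\xi_{ab}\in[0,1]$. The same argument gives $\xi_{ba}$ and $(\boldsymbol r_l)_{ab}$, and hence $M(\boldsymbol\xi)_{ab}$.

*Sums.* The matrix $J|\omega\rangle=\sum_a|\omega,a\rangle$, which appends a vertex to the state $\omega$, is invariant. If $g(\omega,a)$ is realizable, then so is $J^\dagger\operatorname{diag}(g)J$, the diagonal matrix of $\sum_ag(\omega,a)$.

By induction, an expression of depth $d$ is realizable on states of width at most $120-d$. Since $78+5\le120$, every assertion of our program is a realizable diagonal $0/1$ matrix. Every move is an invariant $0/1$ matrix. The product of all these matrices is a $1\times1$ matrix that counts the accepting runs. Colouring the single cell of the empty tuple with $0000000$ gives the required $B$. ∎

### Reading out the algebra

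The elements of $\mathcal A$ need not be unitary. The readout qubit lets us use the Hermitian ones as Hamiltonians.

**Proposition 7 (Readout).** *If $B\in\mathcal A$ is Hermitian-valued, then $\boldsymbol x\mapsto e^{-iY_0\otimes B(\boldsymbol x)}$ is a uniform limit of circuits as in Eq. (1), with blocks built from $\mathcal T_U[\mathcal G]$.*

*Proof.* Regard the circuits as functions on $\mathcal X$. The flip $F$ is a product of twirled gates, so by Eq. (9) the circuits form a group. Let $\Gamma$ be its uniform closure. Let $\mathfrak g$ be the set of continuous Hermitian-valued functions $H$ with $e^{-i\theta H}\in\Gamma$ for all real $\theta$.

The Trotter and group-commutator formulas converge uniformly on the compact set $\mathcal X$. Thus $\mathfrak g$ is a real vector space closed under $i[\cdot,\cdot]$. It is also invariant under conjugation by $\Gamma$.

Every $\mathcal S$-invariant sum of elements of $\mathcal G$ equals its twirl and so lies in $\mathfrak g$. In particular, $U(\boldsymbol r_l)\in\Gamma$. Single-qubit Paulis and $ZZ$ couplings generate $\mathfrak{su}(128)$ on seven qubits, and the map $g\mapsto\hat g=\sum_ig_i$ preserves commutators. Hence $\mathbb I\otimes\hat g\in\mathfrak g$ for every traceless Hermitian seven-qubit operator $g$.

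Among these operators, those with $Z_0\otimes\hat g\in\mathfrak g$ form an ideal, which contains $Z$ on the first qubit. As $\mathfrak{su}(128)$ is simple, the ideal is everything. Rotating the readout qubit and conjugating by embeddings now gives

$$\mathbb I\otimes H,\quad X_0\otimes H,\quad Y_0\otimes H,\quad Z_0\otimes H\ \in\ \mathfrak g$$

whenever $H$ is $\hat g$, $U(\boldsymbol x)\hat gU(\boldsymbol x)^\dagger$ or $U(\boldsymbol r_l)\hat gU(\boldsymbol r_l)^\dagger$. By Schur–Weyl duality [24], the operators $\hat g$ and the identity generate $\mathcal C$ as an associative algebra. These functions $H$ and the identity therefore generate $\mathcal A$.

Let $\mathcal B$ be the complex vector space of all $B$ for which $X_0\otimes B$, $Y_0\otimes B$ and $Z_0\otimes B$ lie in $\mathfrak g+i\mathfrak g$. It contains the identity. The relation

$$2Z_0\otimes HB=[\mathbb I\otimes H,\ Z_0\otimes B]-i\,[X_0\otimes H,\ Y_0\otimes B]$$

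and its cyclic variants show that $H\mathcal B\subseteq\mathcal B$. Hence $\mathcal A\subseteq\mathcal B$. Finally, a Hermitian element of $\mathfrak g+i\mathfrak g$ lies in $\mathfrak g$. ∎

### Uniform approximation

*Proof of Theorem 1.* Put $\Pi=|\mathbf 0\rangle\langle\mathbf 0|\in\mathcal C$, and let $f_B(\boldsymbol x)=\langle\mathbf 0|B(\boldsymbol x)|\mathbf 0\rangle$ for $B\in\mathcal A$. These functions are continuous and invariant. They form a unital algebra closed under complex conjugation, because $f_Bf_{B'}=f_{B\Pi B'}$ and $\overline{f_B}=f_{B^\dagger}$. By Proposition 6, they separate the points of the compact Hausdorff space $\mathcal X/\mathcal S$.

By the Stone–Weierstrass theorem, some real $f_B$ lies uniformly within $\varepsilon/4$ of $\frac12\arccos f$. The element $\Pi B\Pi=f_B\Pi$ of $\mathcal A$ is Hermitian. Applied to the initial state, $e^{-iY_0\otimes f_B\Pi}$ gives $\langle Z_0\rangle=\cos(2f_B)$, which is within $\varepsilon/2$ of $f$. By Proposition 7, a finite circuit reproduces this expectation value within $\varepsilon/2$ on all of $\mathcal X$. ∎

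**Corollary 8 (Generic angles).** *For every $n$ there is an $S_n$-invariant circuit layout on $7n+1$ qubits such that, for almost all gate angles, $\langle Z_0\rangle$ takes different values on any two non-isomorphic simple graphs with $n$ vertices.*

*Proof.* Apply Theorem 1, with small $\varepsilon$, to a target that takes distinct values on the finitely many isomorphism classes. For each pair of classes, the difference of the predictions is then a nonzero real-analytic function of the angles. Its zero set has measure zero. ∎

### Limits of the construction

Theorem 1 bounds the number of qubits. It gives no useful bound on the depth and says nothing about trainability. Likewise, Corollary 8 does not bound the gaps between predictions, so it is not an efficient isomorphism test.

The hypothesis on $\mathcal S$ cannot simply be dropped. The obstruction is the one found for classical networks in Ref. [18]. If $n>2^{14}$, any two computational basis states are fixed by a common transposition of vertices. An operator that commutes with the alternating group then commutes with all of $S_n$. For the alternating group, the model can therefore express only $S_n$-invariant functions, and it misses $\prod_{i<j}(x_{ii}-x_{jj})$.

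## V. A linear lower bound

### Two hard graphs

Let $N$ now denote the largest even integer with $4N\le n$, so that $4N\ge n-7$. For all sufficiently large even $N$, there is a cubic graph $\Lambda$ on $N$ vertices in which every set $I$ of at most $N/2$ vertices has at least $|I|/6$ outgoing edges [25]. In particular, $\Lambda$ is connected. Write $E$ for its edge set and $E(p)$ for the three edges at $p$.

Let $K_p$ be the group of the four even-weight vectors in $\mathbb F_2^{E(p)}$. For $b\in\mathbb F_2^E$, define a graph $\boldsymbol x(b)$ on the pairs $(p,\alpha)$ with $\alpha\in K_p$, together with $n-4N$ isolated vertices. The four vertices over each $p$ form a clique. For each edge $e=pp'$ of $\Lambda$, join $(p,\alpha)$ to $(p',\alpha')$ exactly when $\alpha_e+\alpha'_e\neq b_e$.

An independent set that meets all $N$ cliques must satisfy $\alpha_e+\alpha'_e=b_e$ on every edge. Such a set exists for $b=0$. Summing the equations shows that none exists when $b$ has odd weight. These two cases have different independence numbers, so it suffices to show that a small model's prediction does not depend on $b$.

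### Characters of a small representation

The group $K=\prod_pK_p$ acts on the vertices by translation and is thus a subgroup of $S_n$. An operator $\rho$ has *weight* $\chi$ if $U_\gamma\rho U_\gamma^\dagger=\chi(\gamma)\rho$ for all $\gamma\in K$. The *support* of the character $\chi$ is the set of $p$ for which $\chi$ is nontrivial on $K_p$.

For $e=pp'$, put $\chi_e(\gamma)=(-1)^{\gamma_{p,e}+\gamma_{p',e}}$. For $T\subseteq E$, put $\chi_T=\prod_{e\in T}\chi_e$. The support of $\chi_T$ consists of the vertices incident with exactly one or two edges of $T$. Let $\ell=\lfloor|E|/2\rfloor$.

**Proposition 9 (Forbidden weights).** *Let $n$ be sufficiently large, and let $U_s$ represent $S_n$ on $q<n/40$ qubits. If $|T|=\ell$, then no nonzero operator has weight $\chi_T$.*

*Proof.* Let $c$ be the size of the support of $\chi_T$. Let $I$ be the set of vertices of $\Lambda$ whose three edges all lie in $T$. Since $3|I|\le2|T|\le3N/2$, we have $|I|\le N/2$. Every edge leaving $I$ lies in $T$ and ends in the support, so $|I|/6\le2c$. Consequently,

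$$\tfrac32N-1\le2|T|\le3|I|+2c\le38c,$$

which gives $c\ge N/26$ once $N\ge26$.

The normalizer of $K$ in $S_n$ can permute the $N$ cliques arbitrarily. Within each clique it induces all six automorphisms of $K_p$, because the Klein group is normal in $S_4$ and $S_4$ permutes its three involutions arbitrarily. The normalizer is therefore transitive on the $\binom Nc3^c$ characters with support size $c$.

If one of these characters is the weight of a nonzero operator, then all of them are. Nonzero operators of distinct weights are linearly independent, so

$$4^q\ge\binom Nc3^c\ge\Big(\frac{3N}{c}\Big)^c\ge78^{N/26}\ge2^{3N/13}.$$

The third inequality holds because $(3N/c)^c$ increases on $0<c\le N$. It follows that $q\ge3N/26\ge3(n-7)/104\ge n/40$ for large $n$, a contradiction. ∎

*Proof of Theorem 2.* The adjacency matrix decomposes as

$$\boldsymbol x(b)=\boldsymbol x_\emptyset+\sum_{e\in E}(-1)^{b_e}\boldsymbol x_e.$$

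Here $\boldsymbol x_\emptyset$ is $K$-invariant. The matrix $\boldsymbol x_e$ has the entries $-\frac12(-1)^{\alpha_e+\alpha'_e}$ between the two cliques at $e$ and vanishes elsewhere. By linearity and equivariance, $\mathcal E(\boldsymbol x_\emptyset)$ has trivial weight and $\mathcal E(\boldsymbol x_e)$ has weight $\chi_e$.

Let $\mathcal W$ be the finite-dimensional space of functions

$$b\longmapsto\sum_{|T|<\ell}(-1)^{\sum_{e\in T}b_e}\,\rho_T,\qquad \rho_T\text{ of weight }\chi_T .$$

Multiplying on either side by $(-1)^{b_e}\mathcal E(\boldsymbol x_e)$ turns a term of type $T$ into a term of type $T\triangle\{e\}$. This set has size at most $\ell$. If its size is exactly $\ell$, the term vanishes by Proposition 9. Thus left and right multiplication by $\mathcal E(\boldsymbol x(b))$ preserve $\mathcal W$. The same follows for $U(\boldsymbol x(b))$ and its adjoint by exponentiation. The blocks $W_j$ have trivial weight, so they preserve $\mathcal W$ too.

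The initial density operator lies in $\mathcal W$, and hence so does the final one. Since $O$ is invariant, $\operatorname{Tr}(O\rho_T)=0$ unless $\chi_T$ is trivial. As $\Lambda$ is connected, this happens only for $T=\emptyset$ and $T=E$, and the latter is excluded by $|T|<\ell$. The prediction therefore equals $\operatorname{Tr}(O\rho_\emptyset)$ for every $b$. ∎

## VI. Summary and outlook

The construction of Ref. [1] guarantees that predictions are invariant. For matrix data and 2-closed permutation groups, we have proved a converse: with seven qubits per vertex and one readout qubit, its predictions are dense in the continuous invariant functions with values in $[-1,1]$. This replaces the growing vertex registers of Ref. [8] by registers of constant size. It also covers continuous edge weights and needs no classical aggregator. For the full symmetric group and large $n$, the smallest universal model with a linear embedding has between $n/40$ and $7n+1$ qubits.

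We do not expect either constant to be optimal. Our verification stores several overlapping sets at once, so it does not apply to one qubit per vertex, and it does not settle Szegedy's conjecture [13]. It also remains to identify the invariant functions that can be reached at polynomial depth with linearly many qubits, and to decide whether a constant number of qubits per vertex suffices for hypergraphs.
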